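# A short proof of rhythmic behavior in the dissipative Ising chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerf, Dai Pra, Formentin and Tovazzi proved that the magnetization of the one-dimensional Ising model with dissipation, suitably time-changed, converges to a random trapezoidal wave when $(\ln N)/\beta\to c<1$. We give a short, self-contained proof. Nucleation is handled by one change of variable. Growth is reduced to a sum of independent variables by attaching exponential thresholds to the sites. The proof needs only $Ne^{-\beta}\to0$, and it identifies exactly which bounded perturbations of the initial field are allowed.

## 1. The theorem

Fix $\alpha>0$. Each site $i$ of the ring $\mathbb Z/N\mathbb Z$ carries a spin $\sigma_i\in\{-1,+1\}$ and a field $\lambda_i\in\mathbb R$. Spin $i$ flips at rate $e^{-\sigma_i\lambda_i}$, and
$$d\lambda_i=-\alpha\lambda_i\,dt+\beta\,d(\sigma_{i-1}+\sigma_{i+1}).\tag{1}$$
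The magnetization is $m_N=N^{-1}\sum_i\sigma_i$. All limits are as $N\to\infty$, with $\beta=\beta_N$. Put
$$L=\ln N,\qquad \gamma=4\beta-L+\ln L,\qquad \rho=\frac L\gamma,\qquad t_c=\frac{N^2e^{-2\beta}}{2\alpha L},$$
and let $t_1$ be any sequence with $t_1\sim\alpha^{-1}\ln(1/\rho)$.

Measure time in units of $t_1$ while all spins agree, and in units of $t_c$ otherwise. That is, set $\tilde m_N=m_N\circ\theta_N$, where $\theta_N$ is the inverse of
$$t\mapsto\int_0^t\Big(t_1^{-1}\mathbf 1_{\{|m_N(s)|=1\}}+t_c^{-1}\mathbf 1_{\{|m_N(s)|<1\}}\Big)\,ds .$$

For positive numbers $Z=(Z_1,Z_2,\dots)$, let $x_Z$ be the following path. It stays at $-1$ for one unit of time, rises linearly to $+1$ in time $Z_1$, stays there for one unit, falls linearly to $-1$ in time $Z_2$, and so on.

For a vector $f$ indexed by the sites, write
$$\langle f\rangle=\frac1N\sum_if_i,\qquad \Delta(f)=\frac1{N^2}\sum_{i,k}|f_i-f_k|.$$

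**Theorem 1.** *Let $Ne^{-\beta}\to0$. Start from $\sigma_i(0)=-1$ and $\lambda_i(0)=-\gamma-b_i$, where $\max_i|b_i|$ is bounded in probability and*
$$\rho\,\Delta(b)\to0\quad\text{in probability}.\tag{F}$$
*Then the probability space of the process carries independent standard exponential variables $E_1,E_2,\dots$ such that, with $Z_j=1/E_j$ and for every $K>0$,*
$$\sup_{t\le K}|\tilde m_N(t)-x_Z(t)|\to0\quad\text{in probability}.$$
*The law of $x_Z$ does not depend on $N$, so $\tilde m_N$ converges weakly to $x_Z$ on $[0,K]$.*

### What was known

Periodic behavior in the mean-field version of the model was proved by Dai Pra, Fischer and Regoli [2]. For the ring, the weak convergence in Theorem 1 is the main theorem of Cerf, Dai Pra, Formentin and Tovazzi [1, Theorem 2.4], who assume $L/\beta\to c\in[0,1)$. They write $Z_j=e^{-Y_j}$ with $P(Y_j>y)=\exp(-e^y)$, which is the same law. I know of no other proof.

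Two points are needed to compare the statements.

* **Initial fields.** The proof in [1] uses nearly constant fields, meaning $\max_{i,k}|b_i-b_k|\to0$ in probability. This implies (F). The statement in [1] describes $b$ only as bounded. Boundedness implies (F) when $c=0$, and Proposition 4 below shows that the conclusion is false whenever (F) fails. So (F) loses no valid case.
* **Time changes.** I follow the verbal descriptions of $\theta_N$ and of the limit in [1], which are what its proof uses. Its displayed integrals omit the time change inside the indicators, and its formula for $t_1$ has $-\gamma$ in place of $\gamma$.

### What is new

The main contribution is the proof. The argument of [1] expands the law of the first flip time and then estimates $N-1$ races between inhomogeneous Poisson processes. It compares the dependent times between flips with two independent families through a domination lemma. It concludes with a monotone coupling of three auxiliary spin systems and a Wasserstein estimate.

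Here the exponential variables are indexed by sites, and they are independent from the outset. Their minimum rules out unwanted flips. Their partial sums give the covering time and the whole trajectory together, by Kolmogorov's inequality. No auxiliary process or stochastic domination is used.

The result is also somewhat stronger. The hypothesis $Ne^{-\beta}\to0$ includes sequences with $c=1$, such as $\beta=L+\ln L$, and condition (F) is sharp. Section 5 recovers the fluctuation results [1, Theorems 2.1–2.3], with a correction to the last. The separate result on smoothly varying profiles [1, Theorem 2.5] is not treated here.

The picture of nucleation followed by growth, the two time scales, and the idea of excluding unwanted flips during a short window come from [1]. The threshold construction is the standard random time change (see [3, Section V], and [4] for its use in epidemics). Describing growth by passage times is the viewpoint of first-passage percolation.

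### Conventions

The symbols $O_P$ and $o_P$ are the in-probability versions of $O$ and $o$. All error terms are uniform in the site. "Whp" means with probability tending to one. Put
$$\ell=\ln\frac N{\alpha L}\sim L .$$

By (1), $u_i=\lambda_i-\beta(\sigma_{i-1}+\sigma_{i+1})$ is continuous and $u_i'=-\alpha\lambda_i$. Thus $|u_i|$ decreases whenever it exceeds $2\beta$, and
$$|\lambda_i(t)|\le|\lambda_i(0)|+4\beta\qquad(t\ge0).\tag{2}$$
For fixed $N$ the rates are therefore bounded away from $0$ and $\infty$. So the process is well defined and almost surely visits every spin configuration.

The two lemmas below hold along every sequence of deterministic initial data, hence uniformly over data whose $O(1)$ terms obey a given bound. By conditioning, they also hold for random data with $O_P(1)$ in place of $O(1)$.

## 2. Nucleation

**Lemma 2.** *Start from $\sigma_i=-1$ and $\lambda_i=-g+O(1)$, where $g=g_N\ge L$. Let $T$ be the time of the first flip, and let $E$ be the total flip rate integrated over $[0,T]$. Define $w_i$ by $\lambda_i(T-)=-\ell-\ln w_i$. Then $E$ is standard exponential, and*
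$$\ln w_i=O_P(1),\qquad \langle1/w\rangle=E+o_P(1).$$

*Proof.* Put
$$h_i(t)=-\lambda_i(0)e^{-\alpha t},\qquad R(t)=\sum_ie^{-h_i(t)},\qquad H(t)=\int_0^tR(s)\,ds.$$
Since $P(T>t)=e^{-H(t)}$, the variable $E=H(T)$ is standard exponential. This is true for any initial fields.

We use
$$y=\frac R{\alpha L}=\langle e^{\ell-h}\rangle$$
as the variable in place of $t$. For large $N$ it increases strictly from $y(0)=O(1/L)$ towards $N/(\alpha L)$. The differences $h_i-h_k$ are initially bounded and only shrink. Hence $h_i=\ell-\ln y+O(1)$ uniformly in time, and
$$\frac{dy}{dH}=\frac1L\cdot\frac{\sum_ih_ie^{-h_i}}{\sum_ie^{-h_i}}=\frac{\ell-\ln y+O(1)}L .$$
So $H=G_N(y)$, where for each fixed $x>0$
$$G_N(x)=\int_{y(0)}^x\frac{L\,dy}{\ell-\ln y+O(1)}\longrightarrow x$$
by bounded convergence. Each $G_N$ is increasing, so $G_N^{-1}(x)\to x$ as well. Therefore
$$\langle1/w\rangle=y(T)=G_N^{-1}(E)=E+o_P(1),$$
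and $\ln w_i=h_i(T)-\ell=-\ln y(T)+O(1)=O_P(1)$. ∎

## 3. Growth

Restart time just after the first flip, and call the flipped site $0$. Let $D_t$ be the set of plus sites at time $t$, and let $n_i(t)$ be the number of plus neighbors of $i$.

**Lemma 3.** *Let $Ne^{-\beta}\to0$. Start from $D_0=\{0\}$ and*
$$\lambda_i(0)=-\ell-\ln w_i+2\beta n_i(0),\qquad \ln w_i=O(1).$$
*Let $C$ be the first time at which all spins are plus. Then whp $D_t$ is an increasing arc on $[0,C]$. Moreover,*
$$\sup_{t\le C}\Big|\frac t{t_c}-\frac1N\sum_{i\in D_t}w_i\Big|=o_P(1),\qquad \lambda_i(C)=4\beta-\ell-\ln w_i+o_P(1).\tag{3}$$

*Proof.* Put $\varepsilon=Ne^{-\beta}$, $\delta=\varepsilon/L$ and $v=e^{2\beta-\ell}$. Since $\beta=L+\ln(1/\varepsilon)$, direct substitution gives
$$t_c=\frac N{2v}=o(\delta),\qquad \beta\delta\to0,\qquad \delta e^{-\ell}=o(1/N),\qquad e^\ell=o(v).\tag{4}$$

Let each spin flip when its rate, integrated since its last flip or since time $0$, reaches a fresh independent standard exponential threshold. By memorylessness, this constructs the process. At site $i$, let $\xi_i$ be the threshold for the first flip from minus to plus, and $\eta_i$ the threshold for the first flip from plus to minus.

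A *boundary site* is a minus site with a plus neighbor. Call a flip *bad* if it occurs at any other site. Let $\tau$ be the minimum of $\delta$, $C$ and the time of the first bad flip. Before $\tau$, the set $D_t$ is an increasing arc.

**Step 1: the rates.** By (2), the fields are $O(\beta)$. Integrating (1) and using $\beta\delta\to0$ gives
$$\lambda_i(t)=-\ell-\ln w_i+2\beta n_i(t)+o(1)\qquad\text{uniformly for }t\le\delta.\tag{5}$$
For large $N$, the flip rates before $\tau$ are therefore as follows.

| Spin | Plus neighbors | Rate |
|---|---|---|
| $-$ | $1$ | $(1+o(1))\,v/w_i$ |
| $-$ | $2$ | at least $v/w_i$ |
| $-$ | $0$ | $O(e^{-\ell})$ |
| $+$ | $1$ or $2$ | $O(1/v)=O(e^{-\ell})$ |
| $+$ | $0$ | $O(e^\ell)=o(v)$ |

By the first two rows, site $i$ spends time at most $2w_i\xi_i/v$ on the boundary before $\tau$.

**Step 2: no bad flip.** By (4), at each site the rates in the third and fourth rows integrate to $o(1/N)$ on $[0,\tau]$. The last row applies only to site $0$, and only while site $1$ is on the boundary, so it contributes $o(1)\xi_1$. A bad flip at time $\tau$ thus requires
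$$\min_i\min(\xi_i,\eta_i)\le o(1/N)\qquad\text{or}\qquad\eta_0\le o(1)(1+\xi_1).$$
The minimum on the left is exponential with mean $1/(2N)$. Both events have probability tending to zero, so whp $\tau=\min(\delta,C)$.

**Step 3: adding the passage times.** Suppose site $i$ flips strictly before $\tau$, after time $p_i$ on the boundary. It had exactly one plus neighbor during that time, because only the last minus site can have two, and that site flips at time $C$. It used only $o(1/N)$ of its threshold before joining the boundary. Hence
$$vp_i=(1+o(1))\,w_i\xi_i+o(1/N).$$

Fix $t<\tau$. Each of the two ends of the arc has spent $[0,t]$ crossing sites one after another, and then waiting at one more site. That last wait is $O(\max_i\xi_i)/v$ by Step 1. Adding the times spent by the two ends gives
$$2vt=(1+o(1))\sum_{i\in D_t}w_i\xi_i+O\big(1+\max_i\xi_i\big),\tag{6}$$
where the error also absorbs the term $i=0$.

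The variables $w_i(\xi_i-1)$ are independent and centered, with bounded variances. Kolmogorov's maximal inequality says that
$$P\Big(\max_{k\le N}\Big|\sum_{i=1}^kw_i(\xi_i-1)\Big|\ge a\Big)\le\frac1{a^2}\sum_iw_i^2=\frac{O(N)}{a^2}.$$
A sum over an arc is a signed combination of at most three partial sums. So
$$\sum_{i\in A}w_i\xi_i=\sum_{i\in A}w_i+O_P(\sqrt N)$$
simultaneously for all arcs $A$. Taking single sites gives $\max_i\xi_i=O_P(\sqrt N)$. Dividing (6) by $N$, we obtain
$$\frac t{t_c}=\frac1N\sum_{i\in D_t}w_i+o_P(1)\qquad\text{uniformly for }t<\tau .$$

In particular $\tau=O_P(t_c)=o_P(\delta)$, so whp $\tau=C$ by Step 2. The last flip changes the normalized sum by $O(1/N)$, which gives the first part of (3). The second part is (5) with $n_i(C)=2$. ∎

## 4. Proof of Theorem 1

Split the trajectory into rounds. Round $j$ starts with all spins equal to $(-1)^j$. It consists of a *wait* of length $T_j$ until the next flip, followed by a *sweep* of length $C_j$ until all spins equal $(-1)^{j+1}$. The dynamics is invariant under $(\sigma,\lambda)\mapsto(-\sigma,-\lambda)$, so both lemmas apply with either sign.

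Let $E_j$ be the total flip rate integrated over the $j$th wait. By the strong Markov property, it is standard exponential given the past at the start of the round. So the $E_j$ are independent.

Define $b^{(j)}$ and $w^{(j)}$ by
$$\sigma_i\lambda_i=\gamma+b_i^{(j)}\ \text{ at the start of round }j,\qquad \sigma_i\lambda_i=\ell+\ln w_i^{(j)}\ \text{ just before its first flip}.$$
Thus $b^{(1)}=b$. For large $N$ we have $\beta\ge L$, so $\gamma\ge3L$ and $\rho\le1/3$.

**Iteration.** Suppose $b_i^{(j)}=O_P(1)$. Lemma 2 gives $\ln w_i^{(j)}=O_P(1)$, so Lemma 3 applies to the sweep. The decay of the fields during the wait, and (3) with $4\beta-\ell=\gamma+\ln\alpha$, give
$$\ell+\ln w_i^{(j)}=\big(\gamma+b_i^{(j)}\big)e^{-\alpha T_j},\qquad b_i^{(j+1)}=\ln\alpha-\ln w_i^{(j)}+o_P(1).\tag{7}$$
Hence $b_i^{(j+1)}=O_P(1)$, and by induction both lemmas apply in every fixed round.

The first identity in (7) gives $e^{-\alpha T_j}=\rho\,(1+o_P(1))$. Taking logarithms of this, and applying $\Delta$ to both identities in (7), we get
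$$T_j/t_1=1+o_P(1),\qquad \Delta\big(\ln w^{(j)}\big)=\rho^{\,j}\Delta(b)+o_P(1).\tag{8}$$
So far (F) has not been used.

**The sweeps are linear.** Write $w=w^{(j)}$. Since $\ln w_i=O_P(1)$, (8) and (F) give
$$\frac1N\sum_i\big|w_i\langle1/w\rangle-1\big|\le\frac1{N^2}\sum_{i,k}\Big|\frac{w_i}{w_k}-1\Big|\le O_P(1)\,\Delta(\ln w)=o_P(1).$$
By Lemma 2, this means $\langle|w-Z_j|\rangle=o_P(1)$, where $Z_j=1/E_j$. So (3) reads
$$t/t_c=Z_j|D_t|/N+o_P(1),$$
where $D_t$ is the set of reversed spins at time $t$ into the sweep. Consequently $C_j/t_c=Z_j+o_P(1)$. Also, uniformly over the sweep, the magnetization at time $ut_c$ into it is
$$(-1)^j(1-2u/Z_j)+o_P(1).$$

**Joining the rounds.** Fix an integer $n>K$. By Lemma 3, whp $|m_N|<1$ during the first $n$ sweeps. On the new time scale, the $j$th wait then lasts $1+o_P(1)$ and the $j$th sweep lasts $Z_j+o_P(1)$. Whp these $2n$ phases cover $[0,K]$.

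Let $\psi$ be the piecewise linear map that sends their endpoints to the corresponding endpoints for $x_Z$. We have shown that, uniformly on $[0,K]$,
$$\psi(t)=t+o_P(1),\qquad \tilde m_N(t)=x_Z(\psi(t))+o_P(1).$$
On its first $n$ rounds, $x_Z$ is Lipschitz with constant $2\max_{j\le n}E_j=O_P(1)$. The theorem follows. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### Condition (F) is necessary

**Proposition 4.** *Assume the hypotheses of Theorem 1 other than (F). If $\tilde m_N$ converges weakly to $x_Z$ on every $[0,K]$, then (F) holds.*

*Proof.* Write $w=w^{(1)}$. For $0<a<1$, let $\zeta_a$ be the first time at which $\tilde m_N\ge1-2a$. The limit path crosses this level with positive slope, so $\zeta_a$ converges in law to $1+(1-a)Z_1$. By (3) and (8),
$$|\zeta_a-1-\langle w\rangle|\le a\max_iw_i+o_P(1).$$
Letting $a\to0$ shows that $\langle w\rangle$ converges in law to $Z_1$.

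By Lemma 2, $\langle w\rangle=\kappa/E_1+o_P(1)$, where
$$\kappa=\langle w\rangle\langle1/w\rangle=\frac1{N^2}\sum_{i,k}\cosh(\ln w_i-\ln w_k)\ge1+\tfrac12\Delta(\ln w)^2 .$$
So $\kappa/E_1$ and $1/E_1$ have the same limit law. The nonnegative variable $e^{-1/E_1}-e^{-\kappa/E_1}$ therefore has mean tending to zero, which forces $\kappa\to1$ in probability. Hence $\Delta(\ln w)=o_P(1)$, and (8) gives (F). ∎

For example, if $c>0$ and $b_i=(-1)^i$, then $C_1/t_c$ converges in law to $\cosh^2\!\big(\tfrac c{4-c}\big)Z_1$.

### The fluctuation theorems of [1]

Define the centered time used in [1],
$$X(T,g)=\alpha LT-L\ln(g/L)-\ln(\alpha L).$$
Since $\ell=L-\ln(\alpha L)$ and $(\ln L)^2/L\to0$, taking logarithms shows that
$$ge^{-\alpha T}=\ell-\ln E+o_P(1)\quad\Longrightarrow\quad X(T,g)=\ln E+o_P(1).\tag{9}$$

**First flip and covering time** ([1, Theorems 2.1 and 2.2]). Start from $\sigma_i=-1$ and $\lambda_i=-g+o_P(1)$, with $g\ge L$. The numbers $\ln w_i$ agree up to $o_P(1)$, so Lemma 2 gives $\ln w_i=-\ln E+o_P(1)$. By (9),
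$$X:=X(T,g)=\ln E+o_P(1),\qquad\text{so}\qquad P(X>x)\to\exp(-e^x).$$
This needs no condition on $\beta$. If $Ne^{-\beta}\to0$, Lemma 3 adds
$$C=(1+o_P(1))\,t_c\,e^{-X},\qquad \lambda_i(T+C)=4\beta-L+\ln L+\ln\alpha+X+o_P(1).$$
The term $\ln\alpha$ is misprinted as $\alpha$ in [1, Theorem 2.2].

If instead $\limsup g/L\le1$, fix $t>0$. Whp $R\ge N^{1-e^{-\alpha t/2}-o(1)}$ on $[t/2,t]$. Thus $H(t)\to\infty$ and $T\to0$ in probability.

**Successive rounds** ([1, Theorem 2.3]). Under the hypotheses of Theorem 1, we have already shown that $C_j/t_c=Z_j+o_P(1)$. Put $g_j=\gamma+\langle b^{(j)}\rangle$. Averaging (7) over the sites and applying (9) gives
$$X(T_j,g_j)=\ln E_j+o_P(1),\qquad X(T_j,\gamma)=\ln E_j+\rho\langle b^{(j)}\rangle+o_P(1),$$
with $\langle b^{(j)}\rangle=\ln(\alpha E_{j-1})+o_P(1)$ for $j\ge2$.

For $c=0$ we have $\rho\to0$, and this is the statement in [1]. For $c>0$ we have $\rho\to c/(4-c)$, so the term $\rho\langle b^{(j)}\rangle$, which is omitted there, does not vanish in general. That statement becomes correct when $T_j$ is centered using $g_j$ in place of $\gamma$. The correction changes $T_j$ by $O_P(1/L)$ and does not affect the macroscopic limit.
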